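\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\title[Invariant discs and connecting orbits]{Invariant discs and connecting orbits in differential delay equations with cyclic monotone negative feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 34K19, 34K13; Secondary 37L30, 37C29}
\keywords{Monotone cyclic coupling, discrete Lyapunov functional, global attractor, periodic solutions, heteroclinic orbits}

\begin{document}

\begin{abstract}
We describe the global attractor of a dissipative cyclic system of delay equations with monotone negative feedback and a unique equilibrium. For each value of the discrete Lyapunov functional, the bounded entire solutions with that value form, together with zero, either a point or a closed two-dimensional $C^1$ disc bounded by a periodic orbit. The only exception requires a zero eigenvalue, and it does occur. If $m$ of these sets are nontrivial, the attractor has dimension exactly $2m$ and lies in a $C^1$ graph over the leading $2m$-dimensional eigenspace. We also determine which periodic orbits are joined by heteroclinic orbits. No instability, hyperbolicity or symmetry is assumed.
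\end{abstract}
\maketitle

\section{Introduction}

Cyclic systems with monotone feedback have limit sets like those of planar flows. This was proved by Mallet-Paret and Smith \cite{MPSm} for ordinary differential equations and by Mallet-Paret and Sell \cite{MPS1,MPS2} for delay equations. The main tool is a discrete Lyapunov functional $V$, which counts sign changes and, for negative feedback, takes the values $1,3,5,\dots$. These theorems treat one limit set at a time. They do not say how the bounded solutions fit together.

For the scalar equation $\dot x(t)=-\mu x(t)+f(x(t-1))$ with $f'<0$, Walther \cite{W91} continued the leading unstable manifold of zero to a disc bounded by a periodic orbit. He then showed that the whole part of the attractor on which $V=1$, if nontrivial, is such a disc \cite{W95}. Its smoothness is due to Walther and Yebdri \cite{WY}. Ivanov and Lani-Wayda \cite[Theorem 4.2]{ILW} extended the first of these results to cyclic systems. They assume that zero is the only equilibrium and that its leading eigenvalues are a nonreal unstable pair. They obtain a continuous two-dimensional graph $W$ with a periodic boundary, and they pose the description of the entire level $V=1$ as an open problem.

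Less is known about the higher levels. Mallet-Paret \cite{MP} obtained a Morse decomposition for scalar equations, and Garab \cite{Ga} for unidirectional systems. In the scalar case, connections between Morse sets were found in \cite{FMP}, and a semiconjugacy onto a model flow in \cite{MM}. Finer descriptions for scalar equations with symmetry are due to Krisztin \cite{Kr} and to L\'opez-Nieto \cite{LN}, who obtained connection graphs for a class of such equations; see also \cite{LN2}. For Walther's equation, slow oscillation is eventually reached from an open and dense set of initial states \cite{MPW,Feng}.

\medskip
In the present paper we solve the problem from \cite{ILW} at all levels of $V$, and without the spectral assumption. Let $\cA_k$ consist of zero and all bounded entire solutions with $V\equiv 2k-1$. Theorems \ref{main} and \ref{conn} give the following picture.
\begin{enumerate}
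\item[1)] There is an $m\ge0$ such that $\cA_k\ne\{0\}$ exactly for $k\le m$. These sets are closed $C^1$ discs bounded by periodic orbits, except that $\cA_m$ may be filled with homoclinic orbits if $0$ is an eigenvalue.
\item[2)] The global attractor has dimension $2m$ and lies in a $C^1$ graph of the same dimension. An open and dense set of initial states is attracted to $\cA_1$.
\item[3)] The periodic orbits are nested in a planar projection. An orbit of higher level connects to one of lower level if and only if no periodic orbit between them has the level of the outer one.
\end{enumerate}
To our knowledge, the discs for $k\ge2$, the dimension formula, and the connection criterion without symmetry or hyperbolicity are new even for scalar equations. Examples show that the exception in 1) occurs and that uniqueness of the equilibrium cannot be dropped.

Several ideas come from scalar parabolic equations: graph representations of attractors \cite{Br,MN}, Floquet bundles \cite{CLM}, exponential separation \cite{PT}, and the adjacency criterion of Fiedler, Rocha and Wolfrum \cite{FRW}, which is the model for 3). Our key step is to show that the difference of two solutions in $\cA_k$ again has $V\equiv2k-1$. A degree argument then shows that $\cA_k$ has no holes.

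\medskip
Section 2 recalls the results of \cite{MPS1,MPS2} that we use. Section 3 contains the linear estimates, and Section 4 computes $V$ on differences of solutions. Discs and connecting orbits are constructed in Section 5, and the main theorem follows in Section 6. Section 7 treats unidirectional coupling and ends with the examples.

\section{Cyclic monotone negative feedback systems and the discrete Lyapunov functional}

\subsection{Cyclic monotone feedback}
For $N\ge0$ we consider
\begin{equation}\label{sys}
\dot x^i(t)=f^i\big(x^{i-1}(t),x^i(t),x^{i+1}(t)\big)\quad(0\le i\le N),\qquad x^{N+1}(t):=-x^0(t-1).
\end{equation}
The $f^i$ are $C^1$, $f^0$ does not depend on its first argument, and $\partial_1f^i\ge0$, $\partial_3f^i>0$ everywhere. This is the class of \cite{ILW} with a positive delay, scaled to $1$, and with the negative sign moved into $x^{N+1}$. The state at time $t$ is
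\[
x_t=\big(x^0(t+\cdot)|_{[-1,0]},x^1(t),\dots,x^N(t)\big)\in\X:=C([-1,0],\R)\times\R^N .
\]
We use the maximum norm on $\X$ and the planar projection $\Pi x_t=(x^0(t),x^1(t))$. Two assumptions of \cite{ILW} are in force throughout.

\medskip
\textbf{(H1)} Zero is the only equilibrium.

\textbf{(H2)} All solutions exist for $t\ge0$ and eventually stay in one fixed ball.

\medskip
For a given input $x^{N+1}$, system \eqref{sys} is a cooperative ordinary differential equation. Comparison with constant inputs, on intervals of length $1/2$, shows that bounded sets stay bounded for finite times. Hence the semiflow $\Phi$ is completely continuous for $t\ge1$, and it has a compact global attractor $\cA$ that attracts bounded sets \cite[Section 3.4]{Hale}. Solutions are unique backward in time, and $\Phi$ is a continuous flow on $\cA$ \cite[Section 2.4]{ILW}. We identify the points of $\cA$ with the bounded entire solutions. Periodic solutions are understood to be nonconstant. A solution is \emph{critical} if it is zero or periodic.

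\subsection{Associated linear systems}
The difference of two solutions $x,y$ satisfies
\begin{equation}\label{lin}
\dot u^i=a_i(t)u^{i-1}+c_i(t)u^i+b_i(t)u^{i+1},\qquad u^{N+1}(t)=-u^0(t-1),
\end{equation}
with continuous coefficients $a_0=0$, $a_i\ge0$, $b_i>0$. These are the averages of the partial derivatives of $f^i$ over the segment from $x$ to $y$, and we denote them collectively by $A[x,y]$. Thus $A[x,x]$ is the variational system, which is solved by $\dot x$. Setting $u^{i+N+1}(t):=-u^i(t-1)$ and shifting the coefficients accordingly, we may read \eqref{lin} for all $i\ge0$.

Fix $L\ge1$ and a modulus of continuity. Let $\cC$ be the set of coefficients $A$ on $\R$ that have this modulus and the above signs, are bounded by $L$, and satisfy $b_i\ge1/L$. It is shift invariant and compact under locally uniform convergence. In each argument below the solutions of \eqref{sys} start in a fixed bounded set. From one time unit after the start, all systems $A[x,y]$ then agree with members of one class $\cC$. Constants may depend on $\cC$ and on the level under discussion.

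\subsection{Discrete Lyapunov functional, eigenspaces and limit sets}
Regard $\varphi\in\X\setminus\{0\}$ as a function on $[-1,0]\cup\{1,\dots,N\}$. Then $V(\varphi)$ is its number of sign changes, increased by one if this number is even. We call $\nu=(V+1)/2$ the \emph{level}. By convention, the zero state satisfies all relations $\nu\le k$, $\nu=k$, $\nu\ge k$, and $\nu\le0$ means that the state is zero. For a solution $u$, a relation such as $\nu(u)\le k$ is meant at all times. We put
\[
\cA_k=\{x\in\cA:\nu(x)=k\},\qquad \cA_{\le k}=\{x\in\cA:\nu(x)\le k\}.
\]
We quote three results.

\begin{prop}[{\cite[Section 2]{MPS1}}]\label{V}
$V$ is lower semicontinuous. If $u\ne0$ solves \eqref{lin}, then $u_t\neq0$ and $V(u_t)$ is nonincreasing. If $V(u_s)$ is finite and constant for $s\in[t-5,t]$, then $V$ is constant on a $C^1$-neighborhood of $u_t$, and at time $t$
\begin{equation}\label{reg}
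u^0=0\Rightarrow u^1\ne0,\qquad u^i=0\Rightarrow u^{i-1}u^{i+1}<0\quad(1\le i\le N+1).
\end{equation}
\end{prop}

\begin{prop}[{\cite[Theorem 3.2, Corollary 3.3]{MPS1}}]\label{spec}
The eigenvalues of the linearization at zero, with multiplicity, can be ordered so that
\[
\re\lambda_1\ge\re\lambda_2>\re\lambda_3\ge\re\lambda_4>\cdots .
\]
The real generalized eigenspace $E_k$ of $\lambda_{2k-1},\lambda_{2k}$ is two-dimensional, and $\nu=k$ on $E_k$.
\end{prop}

We write $P_k$ for the spectral projection onto $E_{\le k}=E_1\oplus\dots\oplus E_k$.

\begin{prop}[{\cite[Theorem 2.1]{MPS2}}]\label{PB}
The $\omega$-limit set of a bounded solution is either a periodic orbit, or every solution in it tends to zero as $t\to\pm\infty$. The same holds for the $\alpha$-limit set of a solution in $\cA$.
\end{prop}

In the second case zero is the only recurrent point of the limit set. By Poincar\'e's recurrence theorem, the Dirac measure at zero is then its only invariant probability measure. Hence $x\to0$ \emph{in the mean}: $T^{-1}\int_0^T\|x_t\|\,dt\to0$ as $T\to\infty$, respectively $T\to-\infty$.

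\begin{lem}\label{lim}
Let $u^{(n)}$ solve systems $A^{(n)}\to A$ in $\cC$, and let $u^{(n)}\to u$ in $C^1_{\rm loc}$ on a half-line $[t_0,\infty)$.
\begin{enumerate}
\item[a)] If $\nu(u^{(n)}_t)\le k$ for all $n$, then $\nu(u_t)\le k$.
\item[b)] If $u\ne0$ has level $k$ on $[t-5,t]$, then $\nu(u^{(n)}_t)=k$ for large $n$.
\item[c)] If $\nu(u^{(n)}_{t_n})\ge k$ with $t_n\to\infty$, then $\nu(u)\ge k$.
\end{enumerate}
\end{lem}
\begin{proof}
Parts a) and b) follow from Proposition \ref{V}. If c) failed, $u$ would eventually have a constant level below $k$, and b) would give a contradiction.
\end{proof}

In particular, $\cA_k$ and $\cA_{\le k}$ are compact and invariant.

\section{Linear estimates and Floquet spaces}

\subsection{Oscillation and decay}
We first remove the backward coupling on short intervals, by a version of P\'olya's factorization of disconjugate operators.

\begin{lem}\label{flat}
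For each $M\ge1$ there are $\rho\in(0,1/2]$ and $C$ with the following property. For $A\in\cC$ and $I=[s-\rho,s+\rho]$ there is a lower triangular $M\times M$ matrix function $\Lambda$ on $I$, with $|\Lambda(t)-\mathrm{Id}|\le C|t-s|\le1/4$, such that the substitution $(z^0,\dots,z^{M-1})^\top=\Lambda(u^0,\dots,u^{M-1})^\top$, $z^M=u^M$ turns the first $M$ equations \eqref{lin} into
\[
\dot z^i=\beta_i(t)z^{i+1},\qquad 1/(2L)\le\beta_i\le2L\qquad(0\le i<M).
\]
\end{lem}
\begin{proof}
Let $B(t)$ be the tridiagonal matrix of these equations, and let $\dot Y=BY$, $Y(s)=\mathrm{Id}$. For small $\rho$ we can factor $Y=\Lambda^{-1}R$, where $\Lambda$ is lower triangular, $R$ is upper triangular with unit diagonal, and both are $C^1$ and close to $\mathrm{Id}$. The transformed matrix is
\[
\dot\Lambda\Lambda^{-1}+\Lambda B\Lambda^{-1}=\dot RR^{-1}.
\]
The right side is strictly upper triangular. The left side vanishes above the superdiagonal, and its superdiagonal entries are $\Lambda_{ii}b_i/\Lambda_{i+1,i+1}$. The term $b_{M-1}u^M$ stays in the last equation and is multiplied by $\Lambda_{M-1,M-1}$.
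\end{proof}

The mean value argument in the next proof follows the treatment of small solutions in \cite{MP,Cao,Ga}.

\begin{lem}\label{slow}
For each $k$ there are $T$ and $C$ such that every solution of a system in $\cC$ with $\nu(u_{t-T})\le k$ satisfies $\|u_t\|\le C\|u_{t+1}\|$.
\end{lem}
\begin{proof}
Choose an integer $T$ with $M:=T(N+1)\ge3(N+1)+2k$. By Gronwall's inequality, $\mu:=\max_{[t,t+3]}|u^0|\le C\|u_{t+1}\|$. It suffices to prove $|u^j(s)|\le C\mu$ for $s\in[t+1,t+2]$ and $j<3(N+1)$, because these values include, up to sign, all entries of $u_t$.

Apply Lemma \ref{flat} at $s$. The function $z^M=\pm u^0(\cdot-T)$ has at most $2k-1$ sign changes on $I$. Every subinterval of $I$ of length $\delta$ contains a point where $|z^i|\le C_i\delta^{-i}\mu$. This follows by induction on $i$: choose such points in the two outer thirds and apply the mean value theorem.

Now put $\delta=\rho/M$, $\kappa=1/(4L)$ and $H=|u^j(s)|=|z^j(s)|$, and suppose that $H>K\mu$ with $K$ large. We claim that for $n\le M-j$ there are $n+1$ points of $[s-n\delta,s+n\delta]$ at which $z^{j+n}$ alternates in sign and has modulus at least $\kappa^nH$. This is clear for $n=0$. Given such points, add one point from each of the two adjacent intervals of length $\delta$ at which $|z^{j+n}|\le\kappa^nH/2$. The $n+2$ increments of $z^{j+n}$ alternate in sign and have modulus at least $\kappa^nH/2$. The mean value theorem gives the claim for $n+1$.

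For $n=M-j>2k$ the claim contradicts the bound on the sign changes of $z^M$.
\end{proof}

Lemma \ref{slow}, Gronwall's inequality and the Arzel\`a--Ascoli theorem give the following.

\begin{cor}\label{comp}
Let $u^{(n)}$ solve systems in $\cC$ on $[-T_n,\infty)$, where $T_n\to\infty$. If $\nu(u^{(n)})\le k$ and $\|u^{(n)}_0\|$ is bounded, then a subsequence converges in $C^1_{\rm loc}(\R)$ to an entire solution $u$ of a limit system, and $\nu(u)\le k$.
\end{cor}

We also need a uniform version of \cite[Theorem 2.4]{MPS1}.

\begin{lem}\label{finite}
There is a $k^*$ such that $\nu(u_0)\le k^*$ for every solution of a system in $\cC$ that is bounded on $(-\infty,0]$.
\end{lem}
\begin{proof}
Otherwise, after shifting back in time and rescaling, there are solutions with $\nu(u^{(n)}_0)\ge n$, $\|u^{(n)}_0\|=1$, and $\|u^{(n)}_t\|\le2$ for $t\le0$. We may assume that they converge to a solution $u$. There is an $s\in[-1,0]$ such that, in each neighborhood of $s$, the number of zeros of the zeroth component of $u^{(n)}$ is unbounded in $n$. By Lemma \ref{flat} and Rolle's theorem, each corresponding $z^j$ has zeros arbitrarily near $s$ for suitable large $n$. Hence $u^j(s)=0$ for all $j\ge0$. The bounded function $h(t)=\sup_j|u^j(t)|$ satisfies $h(t)\le3L\,|\int_s^th|$ for $t\le0$. So $h=0$, which contradicts $\|u_0\|=1$.
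\end{proof}

\subsection{Exponential separation}
Higher levels decay relative to lower ones. The second step of the proof adapts the cone argument of \cite{PT}.

\begin{lem}\label{sep}
For each $k$ there are $T_1\le T_2$, $\delta>0$ and $C$ with the following property. Let $u,v$ be nonzero solutions of $A,A'\in\cC$ on $[t-T_2,\infty)$ and $[t,\infty)$, with $\nu(u_{t-T_2})\le k<\nu(v_{t+T_2})$. Put $r(s)=\|v_s\|/\|u_s\|$. Then $r(s)\le Cr(t)$ for $s\in[t,t+T_1]$, and
\[
\int_t^{t+T_2}|A-A'|\le\delta\quad\Longrightarrow\quad r(t+T_1)\le r(t)/2 .
\]
\end{lem}
\begin{proof}
For any fixed $T_1$, the first assertion follows from Lemma \ref{slow} and Gronwall's inequality. Let $C_1$ be a constant with $r(t+1)\le C_1r(t)$.

Step 1. There are $T,\eps>0$ such that any two solutions of one system in $\cC$ satisfy
\begin{equation}\label{angle}
\nu(u_{t-T})\le k,\ \ \nu(v_{t+T})\ge k+1\quad\Longrightarrow\quad\|u_t-v_t\|\ge\eps\max\{\|u_t\|,\|v_t\|\}.
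\end{equation}
Otherwise Corollary \ref{comp} and Lemma \ref{lim} would produce a nonzero solution with both $\nu\le k$ and $\nu\ge k+1$.

Step 2. Let $u\ne0$ be entire with $\nu(u)\le k$, and let $v\ne0$ solve the same system on $[1,\infty)$ with $\nu(v)\ge k+1$. Call $\sigma>0$ \emph{good at $t$} if $\nu(u_t+\sigma v_t)\le k$. We use \eqref{angle} as follows.
\begin{enumerate}
\item[(i)] The pair $(u,u+\sigma v)$ shows that $\sigma=\eps/(2r(1))$ is good at $1+T$.
\item[(ii)] Let $\sigma$ be good at $t$ and put $y=u+\sigma v$. The pair $(u,-\sigma v)$ gives $\|y_{t+T}\|\ge\eps\sigma\|v_{t+T}\|$. The pair $(y,y+\frac12\eps^2\sigma v)$ then shows that $(1+\eps^2/2)\sigma$ is good at $t+2T$.
\item[(iii)] If $\sigma$ is good at $t$, the pair $(u+\sigma v,\sigma v)$ gives $r(t+T)\le1/(\eps\sigma)$.
\end{enumerate}
Together these yield
\[
r\big(1+(2n+2)T\big)\le2\eps^{-2}(1+\eps^2/2)^{-n}\,r(1).
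\]
Fix $n$ so that the factor is at most $1/(4C_1)$, and put $T_1=1+(2n+2)T$.

Step 3. If no $T_2$ and $\delta$ work, there are counterexamples with $t=0$, $T_2=j$, $\delta=1/j$ and $\|u_0\|=\|v_0\|=1$. A subsequence converges to a pair as in Step 2, except that $v$ may be zero. In either case the limit has $r(T_1)\le1/4$, a contradiction.
\end{proof}

Call two systems \emph{asymptotic} at $+\infty$ or at $-\infty$ if $|A-A'|\to0$ in the mean there.

\begin{cor}\label{tri}
\begin{enumerate}
\item[a)] Let $u,v\ne0$ solve systems in $\cC$ that are asymptotic at $+\infty$, with $\nu(u_t)\le k<\nu(v_t)$ near $+\infty$. Then $\|v_t\|/\|u_t\|\to0$ exponentially as $t\to+\infty$. Under the same assumptions at $-\infty$, the ratio tends to $\infty$ as $t\to-\infty$.
\item[b)] Let $u$, $v$ and $u-v$ solve three systems in $\cC$. If these are asymptotic at $-\infty$ and $\nu(u),\nu(v)\le k$, then $\nu(u-v)\le k$. If they are asymptotic at $+\infty$ and $\nu(u),\nu(v)\ge k$, then $\nu(u-v)\ge k$.
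\end{enumerate}
\end{cor}
\begin{proof}
Ad a): Apply Lemma \ref{sep} at the times $nT_1$. The integral condition fails only for a set of $n$ of density zero.

Ad b): Otherwise a) would give $\|u_t\|+\|v_t\|=o(\|u_t-v_t\|)$.
\end{proof}

\subsection{Floquet spaces}
For $A\in\cC$, let $F_{\le k}(A)$ and $F_k(A)$ be the sets of entire solutions with $\nu\le k$ and with $\nu=k$. By Corollary \ref{tri} b) they are linear spaces.

\begin{prop}\label{floq}
\begin{enumerate}
\item[a)] One has $\nu\le k$ on $E_{\le k}$ and $\nu\ge k+1$ on $\ker P_k$. There are $T,c>0$ such that $\|P_ku_t\|\ge c\|u_t\|$ for all solutions of systems in $\cC$ with $\nu(u_{t-T})\le k$.
\item[b)] The maps $u\mapsto P_ku_0$ and $u\mapsto\Pi u_0$ are isomorphisms $F_{\le k}(A)\to E_{\le k}$ and $F_k(A)\to\R^2$. Their inverses depend continuously on $A$, with values in $C^1_{\rm loc}(\R)$.
\item[c)] There is an $R>1$ such that $\nu(u_0+\eta_0)\le k-1$ whenever $u\in F_{\le k}(A)$, $\eta\in F_{\le k-1}(A)$ and $\|\eta_0\|\ge R\|u_0\|$.
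\end{enumerate}
\end{prop}
\begin{proof}
Ad a): The first claim follows from Proposition \ref{spec} and the linearity of $F_{\le k}(A[0,0])$. A solution of $A[0,0]$ starting in $\ker P_k$ is $O(e^{(\re\lambda_{2k+1}+\eps)t})$ for every $\eps>0$. If it were nonzero with level at most $k$, comparison with an eigensolution for $\lambda_{2k+1}$ would contradict Corollary \ref{tri} a). The estimate now follows from Corollary \ref{comp}.

Ad b): The maps are injective by a) and by \eqref{reg}. By a), $u\mapsto P_ku_0$ is a bijection onto $E_{\le k}$ from the space of solutions with $u_{-n}\in E_{\le k}$, and its inverse is bounded for large $n$. Letting $n\to\infty$ proves the first surjectivity. The space $\{u\in F_{\le k}(A):P_{k-1}u_n=0\}$ has dimension at least two, and its elements have $\nu(u_n)\ge k$. Letting $n\to\infty$ gives $\dim F_k(A)\ge2$. Continuity follows from injectivity, Corollary \ref{comp} and Lemma \ref{lim}.

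Ad c): Otherwise there are counterexamples with $u^{(n)}\to0$ and $\eta^{(n)}\to\eta\ne0$. Near $-\infty$, $\eta$ has a constant level at most $k-1$. By Lemma \ref{lim} b), $u^{(n)}+\eta^{(n)}$ has that level at some negative time, a contradiction.
\end{proof}

\section{Periodic solutions and differences of solutions}

\subsection{The functional as a winding number}
Let $d\ne0$ be an entire solution of \eqref{lin} with constant finite level. By \eqref{reg}, the vectors
\[
\Pi^id(t):=(d^i(t),d^{i+1}(t))\qquad(0\le i\le N+1)
\]
never vanish. Write them as $r_i(\sin\theta_i,\cos\theta_i)$ with $r_i>0$ and continuous $\theta_i$. The vector $(d^i,-d^{i-1})$ has angle $\theta_{i-1}+\pi/2$, and by \eqref{reg} it is never a negative multiple of $\Pi^id$. So we can choose the angles with
\begin{equation}\label{compat}
|\theta_i-\theta_{i-1}-\pi/2|<\pi\qquad(1\le i\le N+1).
\end{equation}
Since $\dot d^0=b_0d^1$ at the zeros of $d^0$, the angle $\theta_0$ passes multiples of $\pi$ only upward. We claim that
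\begin{equation}\label{wind}
\theta_{N+1}(t)-\theta_0(t-1)=\pi V(d_t).
\end{equation}
The left side is a constant odd multiple of $\pi$, since $\Pi^{N+1}d(t)=-\Pi^0d(t-1)$. Take $t$ with $d^0(t)d^0(t-1)\ne0$. We may assume that $d^1(t),\dots,d^N(t)$ are nonzero, because by \eqref{reg} a small change of these values affects neither side. Let $n_i=\lfloor\theta_i/\pi\rfloor$. Then $n_0(t)-n_0(t-1)$ counts the sign changes of $d^0$ on $[t-1,t]$. By \eqref{compat}, $n_i(t)-n_{i-1}(t)$ is $1$ if $d^{i-1}(t)d^i(t)<0$, and $0$ otherwise. The sum of these differences is odd and exceeds the number of sign changes of $d_t$ by $0$ or $1$. This proves \eqref{wind}.

\subsection{Nesting}
For parts a) and b) of the next lemma compare \cite[Sections 5 and 7]{MPS2}. The words \emph{inside}, \emph{outside} and \emph{between} refer to the projections under $\Pi$.

\begin{lem}\label{nest}
\begin{enumerate}
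\item[a)] The difference of two distinct critical solutions has constant finite level, and so has the derivative of a periodic solution.
\item[b)] The periodic orbits project onto pairwise disjoint Jordan curves surrounding $0$.
\item[c)] Let $p$ be periodic. Let $q\neq p$ be zero, a translate of $p$, or a periodic solution inside $p$. Then $\nu(p-q)=\nu(\dot p)=\nu(p)$.
\end{enumerate}
\end{lem}
\begin{proof}
Ad a): These solutions are almost periodic. Their level is finite by Lemma \ref{finite}, and constant by monotonicity and lower semicontinuity.

Ad b): By a) and \eqref{reg}, each $\Pi^i$ maps the periodic orbits onto disjoint Jordan curves that miss $0$. Let $p$ be periodic and let $J_i$ be the range of $p^i$. We claim that for $\xi^0\in J_0$ there are $\xi^j\in J_j$ with
\[
f^j(\xi^{j-1},\xi^j,\xi^{j+1})=0\qquad(0\le j\le N).
\]
Suppose that $\xi^0,\dots,\xi^i$ have been found but $\xi^{i+1}$ does not exist. Then $h(t)=f^i(\xi^{i-1},\xi^i,p^{i+1}(t))$ has a constant sign $\sigma=\pm1$. Put $d^j=p^j-\xi^j$ for $j\le i$, and $d^{i+1}=\sigma$. Then $d$ solves a periodic system \eqref{lin} with $N$ replaced by $i+1$. Its last two equations are
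\[
\dot d^i=a_id^{i-1}+c_id^i+|h|\,d^{i+1},\qquad \dot d^{i+1}=\sigma d^0(t-1)\,d^{i+1}-d^0(t-1).
\]
As in a), $d$ has constant finite level. Since $d^{i+1}$ is constant, $\theta_i$ is bounded, and by \eqref{compat} so is $\theta_0$. But $d^0$ has infinitely many zeros, so $\theta_0$ is unbounded. This proves the claim.

The $\xi^j$ are unique and continuous in $\xi^0$, since $\partial_3f^j>0$. So $\xi^0\mapsto-\xi^{N+1}$ is a continuous self-map of $J_0$. A fixed point yields an equilibrium, and (H1) gives $0\in J_0$. Thus $p^0$ has zeros, the angle $\theta_0$ of $p$ is unbounded, and $\Pi p$ winds around $0$.

Ad c): Let $\Delta_i$ be the closed Jordan domain of $\Pi^ip$. First, $\Pi^iq(s)\in\Delta_i$ for all $i$ and $s$. For translates of $p$ this is trivial. Otherwise \eqref{reg}, applied to differences of translates of $p$ and $q$, shows as in \eqref{compat} that the closed curves $t\mapsto\Pi^ip(t)-\Pi^iq(s)$ have the same winding number for all $i$. This number is nonzero for $i=0$.

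By the Schoenflies theorem the set
\[
\Omega_i=\{(t,\zeta)\in\R\times\Delta_i:\zeta\ne\Pi^ip(t)\}
\]
is contractible. So $\Pi^ip(t)-\zeta$ has a continuous angle $\Theta_i(t,\zeta)$ on $\Omega_i$. Normalize these functions so that the angles $\Theta_i(t,0)$ of $p$ satisfy \eqref{compat}. We show that the angles $\theta_i(t)=\Theta_i(t,\Pi^iq(t))$ of $p-q$ satisfy \eqref{compat} too.

Let $p^i$ be maximal at $t$. Then $\Theta_i(t,\cdot)$ and $\Theta_{i-1}(t,\cdot)+\pi/2$ have nonnegative sine on their connected domains. So each takes its values in a single interval $[2n\pi,(2n+1)\pi]$, and evaluation at $\zeta=0$ shows that $n$ is the same for both. Hence $|\theta_i(t)-\theta_{i-1}(t)-\pi/2|\le\pi$. The value $\pi$ is never attained, so \eqref{compat} holds at all times.

Finally, $\Theta_{N+1}(t,\zeta)-\Theta_0(t-1,-\zeta)$ is constant on $\Omega_{N+1}$. Now \eqref{wind} gives $V(p-q)=V(p)$. Difference quotients and Lemma \ref{lim} give $\nu(\dot p)=\nu(p)$.
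\end{proof}

So the periodic orbits are totally ordered, and the difference of two critical solutions has the level of the outer one. A \emph{connection} from $p$ to $q$ is an orbit in $\cA$ with $\alpha$-limit set $p$ and $\omega$-limit set $q$.

\begin{cor}\label{block}
If there is a connection between two distinct critical orbits, then no periodic orbit strictly between them has the level of the outer one.
\end{cor}
\begin{proof}
Let $y$ be the connection and $w$ any solution on such an orbit. By Lemmas \ref{nest} c) and \ref{lim} b), $y-w$ has level $\nu(w)$ along sequences $t\to\pm\infty$, hence at all times. By \eqref{reg}, $\Pi y$ never meets the curve of $w$. This is absurd.
\end{proof}

\subsection{Differences of solutions}
The following result is the basis of all graph representations below.

\begin{prop}\label{trans}
\begin{enumerate}
\item[a)] If $x,y\in\cA_{\le k}$, then $\nu(x-y)\le k$.
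\item[b)] Let $z$ be zero or a periodic solution of level less than $k$. If $x,y$ are solutions on $[0,\infty)$ with $\nu(x-z)\ge k$ and $\nu(y-z)\ge k$, then $\nu(x-y)\ge k$.
\end{enumerate}
\end{prop}
\begin{proof}
Ad b): Either $x-z\to0$ in the mean, or $\omega(x)$ is a periodic orbit of level at least $k$ outside $z$. For $z=0$ this follows from Proposition \ref{PB} and Lemma \ref{lim}. If $z$ is periodic, consider a limit $(\bar x,\bar z)$ of translates of $(x,z)$ with $\bar x$ critical. Then $\nu(\bar x-\bar z)\ge k$. By Lemma \ref{nest} c), either $\bar x=\bar z$, or $\bar x$ is periodic, outside $z$, and of level at least $k$. So $0\notin\omega(x)$, and $\omega(x)$ is a periodic orbit. If it is the orbit of $z$, then $x_t-z_t\to0$. The same alternative holds for $y$.

If both $x-z$ and $y-z$ tend to zero in the mean, Corollary \ref{tri} b) applies. So let $\omega(x)$ be the orbit of a periodic solution $p$ outside $z$, with $\nu(p)\ge k$.

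Suppose that translates of $(x,y)$ by times $t_n\to\infty$ converge to a pair of distinct critical solutions. The outer one has level at least $k$. By Lemmas \ref{nest} c) and \ref{lim} b), $\nu(x_{t_n}-y_{t_n})\ge k$ for large $n$, and we are done.

If there is no such sequence, then $0\notin\omega(y)$. So $\omega(y)$ is periodic, and $x_t-y_t\to0$. Thus $A[x,y]$ and $A[x,x]$ are asymptotic. For large $t$, $\dot x_t$ has level $\nu(p)\ge k$ and is bounded away from zero. If the level of $x-y$ dropped below $k$, Corollary \ref{tri} a) would give $\|\dot x_t\|/\|x_t-y_t\|\to0$, which is impossible.

Ad a): Argue in the same way at $-\infty$. If $x,y\to0$ in the mean, use Corollary \ref{tri} b). Otherwise one $\alpha$-limit set, say that of $x$, is periodic. All critical solutions in $\alpha(x)\cup\alpha(y)$ have level at most $k$, so a limit pair of distinct critical solutions gives the claim. If there is no such pair, then $x_t-y_t\to0$ as $t\to-\infty$. A level of $x-y$ above $k$ would then force $\|x_t-y_t\|/\|\dot x_t\|\to\infty$, which is impossible.
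\end{proof}

In particular, $\nu(x-y)=k$ for $x,y\in\cA_k$. Difference quotients show that $\nu(\dot x)=k$ for $x\in\cA_k$.

\begin{lem}\label{track}
Let $x\in\cA_k$ with $\|\dot x_s\|\ge c_0>0$. Let $y$ be a solution on $[t_0,\infty)$ that starts in a given bounded set. There are $\delta,\gamma,C,T>0$, depending only on $k$, $c_0$ and this set, such that the following holds for $d=y-x$ if $s\ge t_0+T$ and $\|d_s\|\le\delta$.
\begin{enumerate}
\item[a)] If $\nu(d)\le k-1$, then $\|d_t\|\le Ce^{-\gamma(s-t)}\|d_s\|$ for $t_0+T\le t\le s$.
\item[b)] If $\nu(d)\ge k+1$, then $\|d_t\|\le Ce^{-\gamma(t-s)}\|d_s\|$ for $t\ge s$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\varrho(t)=\|d_t\|/\|\dot x_t\|$. Then $\varrho(s)\le\|d_s\|/c_0$, and $\|d_t\|\le C\varrho(t)$ for all $t$. In case a), Lemma \ref{slow} and Gronwall's inequality bound $d$ on $[t,t+T_2]$ by $C\varrho(t+T_1)$. If this is small, $A[x,y]$ is close to $A[x,x]$ on that interval. Lemma \ref{sep} with $u=d$ and $v=\dot x$ then gives $\varrho(t)\le\varrho(t+T_1)/2$. Induction backward from $s$ proves a). In case b), $d$ is bounded by $C\varrho(t)$ on $[t,t+T_2]$. Take $u=\dot x$ and $v=d$, and proceed forward.
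\end{proof}

\section{Two-dimensional invariant manifolds and connecting orbits}

\subsection{Smooth graphs}
Put $D_k=\Pi\cA_k$.

\begin{prop}\label{graph}
The maps $\Pi|_{\cA_k}$ and $P_k|_{\cA_{\le k}}$ are injective. Their inverses extend to $C^1$ maps on $\R^2$ and on $E_{\le k}$. The map $\Pi$ conjugates the flow on $\cA_k$ to the flow of a planar $C^1$ vector field $\mathbf v$ on $D_k$, and $D\mathbf v(0)$ has the eigenvalues $\lambda_{2k-1},\lambda_{2k}$.
\end{prop}
\begin{proof}
Let $G(A):\R^2\to F_k(A)$ be the inverse from Proposition \ref{floq} b). For $x,y\in\cA_k$, Proposition \ref{trans} gives
\[
y-x=G(A[x,y])(\Pi y_0-\Pi x_0).
\]
So $\Pi$ is injective, with a continuous inverse $w$ on $D_k$. Regard $w$ as a map into $C^1([-1,0],\R^{N+1})$. Since $G(A[x,y])$ is uniformly continuous on $\cA_k\times\cA_k$, we have
\[
w(\xi')-w(\xi)-G(A[x,x])(\xi'-\xi)=o(|\xi'-\xi|)
\]
uniformly on $D_k$, where $\xi=\Pi x_0$. By Whitney's extension theorem \cite[3.1.14]{Fed}, $w$ extends to a $C^1$ map on $\R^2$ with these derivatives. The same argument applies to $P_k$ on $\cA_{\le k}$.

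The velocity $\mathbf v(\xi)=\frac d{dt}\Pi x_t|_{t=0}$ is a bounded linear function of $w(\xi)$, so it also extends to a $C^1$ map. Finally, $F_k(A[0,0])$ consists of the solutions in $E_k$, which gives $D\mathbf v(0)$.
\end{proof}

\subsection{Filling the discs}
The next lemma produces solutions that stay on a prescribed level.

\begin{lem}\label{shoot}
Let $A\in\cC$ and $u\in F_{\le k}(A)$, and let $z$ solve \eqref{sys} on $[0,\infty)$. There is an $\eta\in F_{\le k-1}(A)$ with $\|\eta_0\|\le R\|u_0\|$ such that the solution $y$ with
\[
y_0=z_0+u_0+\eta_0
\]
satisfies $\nu(y-z)=k$ on $[0,\infty)$. If $z$ is zero or periodic of level less than $k$, then $\eta$ is unique and depends continuously on $(A,u)$.
\end{lem}
\begin{proof}
The inequality $\nu(y-z)\le k$ holds for every $\eta$, so we may assume $k\ge2$ and $u\ne0$. Define $g_T:F_{\le k-1}(A)\to E_{\le k-1}$ by
\[
g_T(\eta)=P_{k-1}\big(\Phi(T,z_0+u_0+\eta_0)-z_T\big).
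\]
By Proposition \ref{floq} c) and a), $g_T(\eta)\ne0$ for all $T\ge0$ when $\|\eta_0\|\ge R\|u_0\|$. The map $g_0$ is an affine bijection, so it has degree $\pm1$ on the ball $\|\eta_0\|<R\|u_0\|$. By homotopy invariance, each $g_T$ has a zero in this ball. For that zero, $\nu(y_T-z_T)\ge k$. Let $T\to\infty$ and use Lemma \ref{lim} c).

The solutions for two admissible $\eta$ have a difference of level at most $k-1$. For the stated $z$, this level is also at least $k$ by Proposition \ref{trans} b), so the solutions coincide. Continuity follows from uniqueness, the bound on $\eta$, Corollary \ref{comp} and Lemma \ref{lim}.
\end{proof}

\begin{prop}\label{fill}
The interior of every Jordan curve in $D_k$ belongs to $D_k$.
\end{prop}
\begin{proof}
For $s\in[0,1]$ and $x\in\cA_k$, apply Lemma \ref{shoot} with $z=0$, $A=A[x,0]$ and $u=sx$. We obtain states $\Gamma(s,x)$ that depend continuously on $(s,x)$, with $\Gamma(0,x)=0$ and $\Gamma(1,x)=x_0$. Their forward orbits have level $k$. By Lemma \ref{lim}, every limit point of $\Phi(T,\Gamma([0,1]\times\cA_k))$ as $T\to\infty$ lies in $\cA_k$.

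Let $\xi\notin D_k$. For large $T$, the homotopy
\[
(s,\Pi x_0)\mapsto\Pi\,\Phi\big(T,\Gamma(s,x(\cdot-T))\big)
\]
avoids $\xi$. It joins the constant map $0$ to the inclusion of $D_k$. So every closed curve in $D_k$ has winding number zero about $\xi$.
\end{proof}

\begin{prop}\label{planar}
\begin{enumerate}
\item[a)] If $\cA_k$ contains a periodic orbit, then $D_k$ is the closed disc bounded by the outermost one.
\item[b)] Otherwise all nonzero orbits in $\cA_k$ are homoclinic to zero.
\item[c)] If $\cA_k$ contains an orbit homoclinic to zero, then $0\in\{\lambda_{2k-1},\lambda_{2k}\}$.
\end{enumerate}
\end{prop}
\begin{proof}
We use the classical Poincar\'e--Bendixson theory for $\mathbf v$, whose only rest point in $D_k$ is $0$. Recall that an orbit which meets a transversal segment in two distinct points has disjoint $\alpha$- and $\omega$-limit sets. Consequently, an orbit with $0$ in both limit sets has no other limit point.

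Ad a): Let $U$ be the union of the open discs bounded by the periodic orbits of level $k$. By Proposition \ref{fill}, $U\subset D_k$. The set $\partial U$ is compact and invariant and misses $0$. So it contains a periodic orbit $p$, which must be the outermost one. An orbit in $D_k$ outside $p$ would have $p$ as both limit sets, which is impossible.

Ad b): Both limit sets of every orbit contain $0$.

Ad c): The interior of the homoclinic loop lies in $D_k$. It contains no rest point, and hence no periodic orbit. So it consists of uncountably many homoclinic orbits. This excludes a source, a sink and a hyperbolic saddle at $0$. If $D\mathbf v(0)$ had nonzero imaginary eigenvalues, an orbit tending to $0$ would cross a short transversal ray repeatedly, and so would not be homoclinic. Hence $D\mathbf v(0)$ is singular.
\end{proof}

\begin{lem}\label{nontriv}
\begin{enumerate}
\item[a)] If $\re\lambda_{2k}>0$, then no nonzero solution that eventually has level $k$ tends to zero, and $\cA_k\ne\{0\}$.
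\item[b)] If some nonzero $x\in\cA$ has level $k$ near $-\infty$, then $\cA_k\ne\{0\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Ad a): If such a solution $y$ tended to zero, its normalized translates would accumulate only at solutions in $E_k$, by Corollary \ref{comp} and Lemma \ref{lim}. These solutions grow, so for a suitable $T$ we would have $\|y_{t+T}\|\ge2\|y_t\|$ for all large $t$. This is a contradiction. Lemma \ref{shoot} with $z=0$ and $0\ne u\in F_k(A[0,0])$ provides a nonzero solution of level $k$. Its $\omega$-limit set lies in $\cA_k$ and differs from $\{0\}$.

Ad b): Apply Lemma \ref{shoot} at time $-n$, with $z=0$, $A=A[x,0]$ and $u=x$. This gives uniformly bounded solutions $y^{(n)}$ on $[-n,\infty)$ with $\nu(y^{(n)})=k$ and $\nu(y^{(n)}-x)\le k-1$. A limit $y$ lies in $\cA_k$ and satisfies $\nu(y-x)\le k-1$. Since $x$ attains level $k$, we have $y\ne0$.
\end{proof}

\subsection{Connections between different levels}

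\begin{prop}\label{exist}
Let $p$ be a periodic orbit of level $l$, and let $1\le k<l$.
\begin{enumerate}
\item[a)] There is a connection from $p$ to some periodic orbit of level $k$ outside $p$.
\item[b)] If $q$ is a periodic orbit of level $k$ inside $p$, there is a connection to $q$ from some periodic orbit of level $l$ outside $q$.
\end{enumerate}
\end{prop}
\begin{proof}
Ad a): Apply Lemma \ref{shoot} with $z=p$ and with nonzero $u^{(n)}\to0$ in $F_k(A[0,0])$. We get solutions $y^{(n)}\ne p$ with $\nu(y^{(n)}-p)=k$ and $y^{(n)}_0\to p_0$. Take $\delta$ from Lemma \ref{track} for $x=p$. By part a) of that lemma, $\|y^{(n)}_t-p_t\|>\delta$ for all large $t$. Let $t_n$ be the first time at which this norm equals $\delta$. Then $t_n\to\infty$.

A limit of the translates by $t_n$ gives $y\in\cA$ and a translate $\bar p$ of $p$ with
\[
\nu(y-\bar p)=k,\qquad\|y_0-\bar p_0\|=\delta .
\]
By Lemma \ref{track} a), $y_t-\bar p_t\to0$ as $t\to-\infty$, and $\|y_t-\bar p_t\|>\delta$ for all large $t$. So each critical solution in $\omega(y)$ differs from some translate of $p$ by a nonzero solution of level $k\ne l$. By Lemma \ref{nest} c), it is periodic, lies outside $p$ and has level $k$. Proposition \ref{PB} shows that $\omega(y)$ is its orbit.

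Ad b): Here $p-q\in F_l(A[p,q])$. Lemma \ref{shoot} at level $l$, with $z=q$ and $u=s(p-q)$, gives a path $\Gamma(s)$, $0\le s\le1$, from $q_0$ to $p_0$. All solutions $y$ starting on this path satisfy $\nu(y-q)=l$. Let $\tau$ be a period of $q$. Take $\delta$ from Lemma \ref{track} for $x=q$, smaller than the distance between the two orbits. By the intermediate value theorem there are $s_n$ with $\|\Phi(n\tau,\Gamma(s_n))-q_0\|=\delta$.

In the limit we obtain $y\in\cA$ with $\nu(y-q)=l$ and $\|y_0-q_0\|=\delta$. By Lemma \ref{track} b), $y_t-q_t\to0$ as $t\to\infty$, and $\|y_t-q_t\|>\delta$ near $-\infty$. As in a), $\alpha(y)$ is a periodic orbit of level $l$ outside $q$.
\end{proof}

\section{The main theorem}

Recall that only (H1) and (H2) are assumed for system \eqref{sys}, and that $\cA_k$ consists of zero and all bounded entire solutions with $V\equiv2k-1$.

\begin{thm}\label{main}
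There is an integer $m\ge0$ such that $\cA_k\ne\{0\}$ exactly for $1\le k\le m$, and the following statements hold.
\begin{enumerate}
\item[a)] For $k\le m$, the set $\cA_k$ is a $C^1$ graph over $D_k\subset\R^2$ and carries the flow of a planar $C^1$ vector field. It is a closed disc, bounded by a periodic orbit and with zero in its interior. There is one possible exception: if $k=m$ and $0\in\{\lambda_{2m-1},\lambda_{2m}\}$, it may instead consist of zero and homoclinic orbits. For $k<m$, $D_{k+1}$ lies in the interior of $D_k$.
\item[b)] If $\re\lambda_{2k}>0$, then $k\le m$ and $\cA_k$ is a disc. The orbits in $\cA_k$ that tend to zero as $t\to-\infty$ fill the open disc bounded by the innermost periodic orbit of level $k$. This periodic orbit is the $\omega$-limit set of each nonzero one.
\item[c)] Each $\cA_{\le k}$, in particular $\cA_1$, lies in the graph of a $C^1$ map $E_{\le k}\to\ker P_k$. One has $\cA=\cA_{\le m}$, and the topological and Hausdorff dimensions of $\cA$ equal $2m$.
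\item[d)] The set $\mathcal R_k$ of initial states whose level is at least $k+1$ for all $t\ge0$ is closed and meets each translate of $E_{\le k}$ at most once. All states in the open and dense set $\X\setminus\mathcal R_1$ have their $\omega$-limit set in $\cA_1$. If $\re\lambda_2>0$, this limit set is a periodic orbit.
\end{enumerate}
\end{thm}
\begin{proof}
Ad a): By Lemma \ref{finite}, only finitely many $\cA_k$ are nontrivial. Suppose that $\cA_l\ne\{0\}$ and $k<l$. If $\cA_l$ contains a periodic orbit, Proposition \ref{exist} a) gives a periodic orbit of level $k$ outside the outermost one of level $l$.

If not, Proposition \ref{planar} shows that $0\in\{\lambda_{2l-1},\lambda_{2l}\}$, so $\re\lambda_{2k}>0$. By Lemma \ref{nontriv} a) and Proposition \ref{planar}, there is again a periodic orbit of level $k$. For any solution $q$ on it and any homoclinic $y\in\cA_l$, the difference $y-q$ has level $k$ near $\pm\infty$, and hence always. So $y$ stays inside $q$.

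This proves the existence of $m$ and the nesting. The rest follows from Propositions \ref{graph} and \ref{planar}.

\medskip Ad b): The first claim follows from Lemma \ref{nontriv} a) and Proposition \ref{planar}. The second is the planar Poincar\'e--Bendixson theorem, since $0$ is a source of $\mathbf v$.

\medskip Ad c): The graphs come from Proposition \ref{graph}. Lemmas \ref{finite} and \ref{nontriv} b) give $\cA=\cA_{\le m}$. It remains to find a $2m$-dimensional cell in $\cA$, for $m\ge1$. By Proposition \ref{fill}, $\cA_m\setminus\{0\}$ contains a closed two-dimensional cell $B$. This settles $m=1$, so let $k=m-1\ge1$.

Take $\delta$ and $T$ from Lemma \ref{track}, uniformly for $x\in B$ and $s=0$, and take $c$ from Proposition \ref{floq} a). We claim that for $x\in B$ and $\zeta\in E_{\le k}$ with $\|\zeta\|<c\delta$ there is exactly one $y\in\cA$ with
\begin{equation}\label{fiber}
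\nu(y-x)\le k,\qquad P_k(y_0-x_0)=\zeta .
\end{equation}
For $\eta$ in the closed unit ball of $E_{\le k}$, let $y$ be the solution with $y_{-n}=x_{-n}+\eta$, and put $g_n(\eta)=P_k(y_0-x_0)$. By Proposition \ref{floq} a), $g_n$ is injective, and $g_n(0)=0$. For $\|\eta\|=1$, compactness and backward uniqueness bound $\|y_{T-n}-x_{T-n}\|$ from below, independently of $n$. For large $n$, Lemma \ref{track} a) therefore gives $\|y_0-x_0\|>\delta$, and so $\|g_n(\eta)\|\ge c\delta$. By invariance of domain, $\zeta$ is in the image of $g_n$. Letting $n\to\infty$ gives a solution of \eqref{fiber}.

Every solution of \eqref{fiber} has $\|y_0-x_0\|<\delta$, so $y_t-x_t\to0$ as $t\to-\infty$. By Corollary \ref{tri} b), two such solutions have a difference of level at most $k$. This difference lies in $\ker P_k$ at time $0$, so it is zero. The claim is proved.

By uniqueness and compactness, $y$ depends continuously on $(x,\zeta)$. If one $y$ belongs to both $x$ and $x'$, Corollary \ref{tri} b) gives $\nu(x-x')\le k$. Since $\nu(x-x')=m$, we get $x=x'$. Thus $(x,\zeta)\mapsto y$ embeds a cell of dimension $2+2k=2m$.

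\medskip Ad d): The set $\mathcal R_k$ is closed by Lemma \ref{lim} c). By Proposition \ref{trans} b), the difference of two of its points has level at least $k+1$. So this difference is not a nonzero element of $E_{\le k}$, and $\mathcal R_k$ is nowhere dense. Solutions starting outside $\mathcal R_1$ eventually have level $1$, so their limit sets lie in $\cA_1$. If $\re\lambda_2>0$, Lemma \ref{nontriv} a) excludes both convergence to zero and homoclinic orbits in $\cA_1$. Now Proposition \ref{PB} applies.
\end{proof}

\begin{rem}
For $k=1$ and nonreal $\lambda_1,\lambda_2$, the open disc in b) is the manifold $W$ of \cite[Theorem 4.2]{ILW}. So that theorem is recovered, and $\overline W$ is a $C^1$ graph. Parts a) and c) for $k=1$ answer the problem in the final remarks of \cite{ILW}.
\end{rem}

\begin{thm}\label{conn}
Let $p$ and $q$ be periodic orbits.
\begin{enumerate}
\item[a)] Suppose that $\nu(p)\ne\nu(q)$. There is a connection from $p$ to $q$ if and only if $\nu(p)>\nu(q)$ and no periodic orbit strictly between them has the level of the outer one.
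\item[b)] If $\nu(p)=\nu(q)=k$, all connections between them lie in $\cA_k$.
\item[c)] If $\nu(q)=k$, there is a connection from zero to $q$, or from $q$ to zero, if and only if there is one in the same direction in $\cA_k$.
\end{enumerate}
\end{thm}
\begin{proof}
Part b), and the necessity in a), follow from the monotonicity of $V$, Lemma \ref{lim} and Corollary \ref{block}.

For the sufficiency in a), let first $q$ be outside $p$. Proposition \ref{exist} a) gives a connection from $p$ to an orbit $q'$ of level $\nu(q)$ outside $p$. By Corollary \ref{block}, $q$ is not strictly between $p$ and $q'$. By hypothesis, $q'$ is not strictly between $p$ and $q$. So $q'=q$. If $q$ is inside $p$, use Proposition \ref{exist} b) in the same way.

Ad c): A connection from zero to $q$ that is not in $\cA_k$ has level greater than $k$ near $-\infty$. Comparing it with an eigensolution for $\lambda_{2k}$ by Corollary \ref{tri} a), we get $\re\lambda_{2k}>0$. By Theorem \ref{main} b), zero connects within $\cA_k$ to the innermost periodic orbit of level $k$. By Corollary \ref{block}, this orbit is $q$.

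Likewise, a connection from $q$ to zero that is not in $\cA_k$ eventually has level less than $k$, which forces $\re\lambda_{2k-1}<0$. Then $0$ is a sink of $\mathbf v$, and the same argument applies in reversed time.
\end{proof}

The connection graph is therefore determined by the order of the periodic orbits, their levels, and the planar flows on the discs.

\section{Unidirectional coupling and gene regulatory networks}

Consider the special case
\begin{equation}\label{uni}
\dot x^i=-\mu_ix^i+g_i(x^{i+1})\quad(0\le i\le N),\qquad x^{N+1}(t)=-x^0(t-1),
\end{equation}
where $\mu_i>0$, $g_i(0)=0$, $g_i'>0$, and $g_N$ is bounded. The repressilator and related gene regulatory models are brought to this form in \cite[Section 6]{ILW}. Assumptions (H1) and (H2) hold automatically \cite[Section 5]{ILW}. With $K=\prod_ig_i'(0)$, the characteristic equation is
\[
\prod_{i=0}^N(\lambda+\mu_i)+Ke^{-\lambda}=0 .
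\]
Define $\omega_k>0$ and $K_k$ by
\[
\omega_k+\sum_{i=0}^N\arctan(\omega_k/\mu_i)=(2k-1)\pi,\qquad K_k=\prod_{i=0}^N\sqrt{\omega_k^2+\mu_i^2}.
\]

\begin{cor}
For system \eqref{uni}, each of $\cA_1,\dots,\cA_m$ is a closed $C^1$ disc bounded by a periodic orbit. Zero attracts all solutions if and only if there is no periodic orbit with $V=1$. If $K>K_k$, then $m\ge k$. If $K>K_1$, the solutions from an open and dense set of initial states converge to periodic orbits with $V=1$.
\end{cor}
\begin{proof}
Zero is not an eigenvalue, so the exception in Theorem \ref{main} a) does not occur. For small $K$ all eigenvalues have negative real part. Imaginary eigenvalues occur only for $K=K_k$, at $\pm i\omega_k$. There
\[
K\frac{d\lambda}{dK}=\Big(1+\sum_{j=0}^N\frac1{\lambda+\mu_j}\Big)^{-1}
\]
has positive real part. Hence $\re\lambda_{2k}>0$ for $K>K_k$. Apply Theorem \ref{main}.
\end{proof}

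\begin{rem}[Final remarks]
1) \emph{Assumption {\rm(H1)} cannot be dropped}, even under the spectral assumption of \cite{ILW}. Take $N\ge2$ and
\[
\dot x^i=g(x^i)+\eps x^{i+1},\qquad g(s)=-(s+1)s(s-1)(s-2)(s-3),
\]
with small $\eps>0$. Then (H2) holds. The characteristic equation at zero is $(\lambda-6)^{N+1}+\eps^{N+1}e^{-\lambda}=0$, and its leading roots are a nonreal pair near $6$. The set of states with values in $[1/2,7/2]$ is forward invariant, and $V=1$ on it. It contains an equilibrium near $(2,\dots,2)$ with $N+1$ unstable eigenvalues. The unstable manifold of this equilibrium lies in $\cA_1$, so $\dim\cA_1\ge N+1>2$.

\medskip
2) \emph{The exception in Theorem \ref{main} a) occurs.} Choose a smooth $\psi$ on $[-1/2,\infty)$, positive except at $0$, with $\psi(s)=s^2$ for $|s|\le1/2$ and $\psi(s)=s$ for $s\ge2$. Let $\Psi$ be the time-$(-1)$ map of $\dot s=-\psi(s)$. Then $\Psi(s)=s/(1-s)$ for $|s|\le1/4$, and $\Psi(s)=es$ for $s\ge2$. Choose a smooth $\beta>0$ with $\beta(s)=(1-s)^2$ for $|s|\le1/4$, with $\beta(s)<\psi(s)/(\Psi(s)-s)$ for $s>0$, and with $\beta=1/10$ for large $|s|$. Put $g=\beta\Psi-\psi$ on $[-1/4,\infty)$. Then $g(s)-\beta(s)s$ is negative for $s>0$ and equals $-s^3$ for $|s|\le1/4$. Extend $g$ smoothly so that $g(s)>\beta(s)s$ for all $s<0$ and $g(s)=-s$ near $-\infty$. The equation
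\[
\dot x(t)=g(x(t))-\beta(x(t))\,x(t-1)
\]
satisfies (H1). It satisfies (H2) because $\operatorname{sign}(x)\,\dot x\le-0.7|x|+0.1|x(t-1)|$ for large $|x|$.

The function $1/t$, $t\le-4$, is a solution without sign changes, so $\cA_1\ne\{0\}$. A positive solution $y$ of $\dot y=-\psi(y)$ also solves the delay equation, and it decreases from $\infty$ to $0$. For any periodic solution $p$, the difference $y-p$ would have level $1$ near $-\infty$, and hence always. Then $\Pi y$ could not cross the curve of $p$, although it must. So there is no periodic orbit, and $\cA_1\setminus\{0\}$ consists of homoclinic orbits.

\medskip
3) Our results do not bound the number of periodic orbits in a disc. In particular, they do not decide whether the periodic orbit with $V=1$ of the repressilator is unique.
\end{rem}

\end{document}
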